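# A Short Proof of the Characterisation of Path-Independent Deleveraging Rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlegel and Mamageishvili showed that equal treatment, continuity, consistency and path independence characterise the extended log-exponential family of auto-deleveraging rules. We give a short, self-contained proof. Path independence makes the allocation path of two accounts convex or concave. The slopes at the two ends of these paths define two functions of an account's type, and an elementary differential equation identifies them. The proof needs no parametric representation, no equal-sacrifice theorem and no prior solution of the equal-equity case.

## 1 Introduction

When a perpetual futures exchange cannot cover the losses of bankrupt accounts, it cuts positions on the other side of the market. An auto-deleveraging (ADL) rule decides how much each account keeps, given its position and equity. Schlegel and Mamageishvili (2026, Theorem 2.2) determine all continuous, consistent rules that treat equal accounts equally and whose outcome is the same whether the aggregate cut is made at once or in stages. These are the log-exponential rules and the weighted versions of constrained equal awards (CEA) and constrained equal losses (CEL).

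Their proof has three layers. The representation theorem of Young (1987) and Kaminski (2006) supplies a clearing level. The scalar characterisation of Schlegel (2026) then identifies the rule at each fixed equity. Four further lemmas align the clearing levels across equities and exclude mixtures of the three kinds of rule. The scalar characterisation is itself substantial. It applies the equal-sacrifice theorem of Young (1988) to the rule and its dual, proves regularity of the two utilities, solves a functional equation linking them, and handles CEA and CEL by iterating gain and loss maps.

We work instead with the curve that the allocation of two accounts traces as the aggregate target grows. This curve is convex or concave, so it leaves the origin in a definite direction. After passing to the dual rule if necessary, the direction has the form $(f(z_1),f(z_2))$, where $z_1,z_2$ are the two types and $f$ is one positive function. Every initial part of the curve has the same initial direction, and this observation alone gives an equal-sacrifice formula with utility $\log f$. If $f$ stays away from zero at small positions, the rule is weighted CEA. Otherwise, comparing the two ends of the curve gives $f'=d+bf$, and the rule is log-exponential.

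Since $f$ is defined for all equities at once, there are no clearing levels to align. The tools are the intermediate value theorem, basic facts about convex functions, and one-variable calculus.

**Related literature.** The two path-independence axioms are known in the claims literature as composition down and composition up. Moulin (2000) combines them with consistency and scale invariance. Chambers (2006) shows that they characterise the difference rules, describes these rules for two agents, and introduces consistent logarithmic-proportional rules. Lemmas 3.1(a), 3.1(b) and 3.2 belong to that two-agent theory, and we claim no novelty for them. The argument for Lemma 3.2 resembles the classical one for convexity of continuous planar functions (see Salzmann et al., 1995). Duality, label independence, order preservation and the passage from pairs to larger populations are standard (Thomson, 2019). We prove what we use of them.

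The closest work is Schlegel (2026). Its current version also allows claimant-specific parameters, again by reducing to the symmetric case and aligning levels. Pairing a utility for awards with a utility for losses, and obtaining their smoothness from concavity, are ideas found there. What we add is the construction of both utilities from endpoint slopes. This construction replaces the representation theorems, the functional equation, the iteration arguments and the alignment step.

## 2 Model and characterisation

### 2.1 Accounts and axioms

The model is that of Schlegel and Mamageishvili (2026). Populations are finite subsets of an infinite set of accounts. Account $i$ has a **type** $z_i=(q_i,e_i)$, with **position** $q_i\ge0$ and **equity** $e_i>0$. We call the type **positive** if $q_i>0$. Write $Q=\sum_iq_i$. A **problem** is a profile $(q,e)$ together with a **target** $E\in[0,Q]$. A **rule** $r$ selects for every problem **residuals** $r(q,e,E)$ with $0\le r_i\le q_i$ and $\sum_ir_i=E$. The **reduction** of account $i$ is $q_i-r_i$.

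**Equal treatment of equal accounts.** If $z_i=z_j$, then $r_i=r_j$.

**Continuity.** For each population, $r$ is continuous in $(q,e,E)$.

**Consistency.** If $x=r(q,e,E)$, then $r(q_S,e_S,\sum_{i\in S}x_i)=x_S$ for each nonempty subpopulation $S$.

**Downward path independence (DPI).** For $0\le E'\le E\le Q$,
$$r\bigl(r(q,e,E),e,E'\bigr)=r(q,e,E').$$

**Upward path independence (UPI).** For $0\le E\le E'\le Q$,
$$r(q,e,E)+r\bigl(q-r(q,e,E),e,E'-E\bigr)=r(q,e,E').$$

**Path independence** is the conjunction of DPI and UPI.

The **dual** of $r$ is $r^*(q,e,E)=q-r(q,e,Q-E)$, so that $r^{**}=r$. Duality preserves the first three axioms. Substituting the definition turns DPI for $r^*$ at $E'\le E$ into UPI for $r$ at $Q-E\le Q-E'$. Duality therefore exchanges DPI and UPI.

### 2.2 The extended log-exponential family

For $\beta\in\mathbb R$, let $\varphi_\beta(x)=\int_0^x\exp(\beta t)\,dt$. This equals $(\exp(\beta x)-1)/\beta$ for $\beta\ne0$ and $x$ for $\beta=0$. Given $b:\mathbb R_{>0}\to\mathbb R$ or $w:\mathbb R_{>0}\to\mathbb R_{>0}$, consider the schedules
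$$
\begin{aligned}
\text{finite:}\quad &F_\lambda(x,e)=\varphi_{b(e)}^{-1}\bigl(\lambda\varphi_{b(e)}(x)\bigr), &&0\le\lambda\le1,\\
\mathrm{CEA}_w:\quad &F_\lambda(x,e)=\min\{x,\lambda w(e)\}, &&\lambda\ge0,\\
\mathrm{CEL}_w:\quad &F_\lambda(x,e)=\max\{0,x-\lambda w(e)\}, &&\lambda\ge0.
\end{aligned}
$$
Each schedule defines a rule by $r_i=F_\lambda(q_i,e_i)$, where the **clearing level** $\lambda$ makes the residuals sum to $E$. As $\lambda$ varies, all residuals move continuously and in the same direction between $0$ and $q_i$. Hence a clearing level exists, and all clearing levels give the same allocation. The **extended log-exponential family** consists of these rules with $b$ or $w$ continuous.

The family is closed under duality. The dual of $\mathrm{CEA}_w$ is $\mathrm{CEL}_w$. The dual of the finite rule with profile $b$ is the one with profile $-b$, because
$$\frac{\varphi_\beta(y)}{\varphi_\beta(x)}+\frac{\varphi_{-\beta}(x-y)}{\varphi_{-\beta}(x)}=1\qquad(x>0,\ 0\le y\le x).$$

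**Theorem 2.1 (Characterisation; Schlegel and Mamageishvili, 2026).** *The rules satisfying equal treatment of equal accounts, continuity, consistency and path independence are exactly the members of the extended log-exponential family.*

Sections 3 and 4 determine such a rule on pairs of accounts. Appendix A passes to larger populations, checks that $b$ and $w$ are continuous, and proves the converse.

## 3 Allocation paths

In this section and the next, $r$ satisfies the axioms of Theorem 2.1, and hence so does $r^*$. The **path** of a profile $(q,e)$ is the continuous curve
$$p(E)=r(q,e,E),\qquad 0\le E\le Q.$$
Its coordinates are nondecreasing, since DPI gives $p(E')=r(p(E),e,E')\le p(E)$ for $E'\le E$.

The path of a pair depends on the two types and not on the account labels. Indeed, join two disjoint pairs with the same types and take target $2E$. Equal treatment gives both pairs the same residuals, with total $E$ each. By consistency, these are also their residuals at target $E$ when they stand alone. Overlapping pairs can be compared through a third pair disjoint from both.

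Consistency also shows that two coordinates $(p_i,p_j)$ of any path run along the path of the pair $(z_i,z_j)$. They cover all of it, since $p_i+p_j$ moves continuously from $0$ to $q_i+q_j$.

### 3.1 Arcs and convexity

**Lemma 3.1 (Arcs).** *Let $p$ be the path of a pair with positions $q$, and keep the equities fixed.*

*(a) For $0\le s\le t\le Q$, the path of the positions $p(t)-p(s)$ is $u\mapsto p(s+u)-p(s)$, $0\le u\le t-s$.*

*(b) There is $a\in\mathbb R_+^2$ such that the path of $q+a$ passes through $a$ at target $1$.*

*(c) If $e_1=e_2$ and $q_1\le q_2$, then $p_1\le p_2$ and $q_1-p_1\le q_2-p_2$ at every target.*

*Proof.* (a) By DPI, the path of the positions $p(t)$ is the restriction of $p$ to $[0,t]$. UPI for these positions gives $p(s)+r(p(t)-p(s),e,u)=p(s+u)$.

(b) The continuous function $\alpha\mapsto r_1\bigl(q+(\alpha,1-\alpha),e,1\bigr)-\alpha$ is nonnegative at $0$ and nonpositive at $1$. Take $a=(\alpha,1-\alpha)$ at one of its zeros.

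(c) If $p_1(E)>p_2(E)$, then $p_1(t)=p_2(t)$ for some $t>E$. By DPI and equal treatment, $p(E)=r(p(t),e,E)$ has equal coordinates, a contradiction. The second inequality is the first one for $r^*$. ∎

By part (a), two arcs with the same chord are translates of each other. This forces convexity or concavity.

**Lemma 3.2 (Convexity).** *Each coordinate of the path of a pair is convex or concave on $[0,Q]$. If $0<p_i(s)<q_i$, then $p_i$ has a finite, positive right derivative at $s$.*

*Proof.* Fix $\delta=Q/n$ with $n\ge2$, and let $\Delta(s)=p_i(s+\delta)-p_i(s)$ on $[0,Q-\delta]$. Suppose $\Delta(s)=\Delta(t)$ with $s<t$. Then
$$p(t)-p(s)=p(t+\delta)-p(s+\delta),$$
because both vectors have the same $i$th coordinate and the same sum. Lemma 3.1(a) gives $p(s+u)-p(s)=p(s+\delta+u)-p(s+\delta)$ for $0\le u\le t-s$. Thus $\Delta$ is constant on $[s,t]$.

So $\Delta$ is a continuous function whose level sets are intervals, and it is therefore monotone. Hence the polygon interpolating $p_i$ at the multiples of $Q/n$ is convex or concave. One alternative holds for infinitely many $n$, and it passes to the limit $p_i$.

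If $0<p_i(s)<q_i$, then $0<s<Q$, so the right derivative at $s$ exists and is finite. It is at least $p_i(s)/s$ in the convex case and at least $(q_i-p_i(s))/(Q-s)$ in the concave case. ∎

### 3.2 Starting together

Two positive types **start together** if, on their path, both residuals are positive at every positive target. Equivalently, in any profile containing them, their residuals vanish at the same targets. Starting together is therefore an equivalence relation. Two positive types **finish together** if they start together under $r^*$, that is, if both reductions are positive at every target below $Q$.

**Lemma 3.3 (A common endpoint).** *All positive types start together, or all positive types finish together.*

*Proof.* We first consider equity $1$. Suppose that two positive types with this equity do not start together, and that two do not finish together. Put all four in one profile. By Lemma 3.1(c), residuals and reductions are both ordered as the positions are. So at some target the smallest account has zero residual while the largest does not, and at some target it has zero reduction while the largest does not. On the path of these two accounts, the residual of the smaller is then constant near both ends without being constant. This contradicts Lemma 3.2. Replacing $r$ by $r^*$ if necessary, we may assume that all positive types of equity $1$ start together.

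Let $S$ be the set of equities $e$ such that $(x,e)$ and $(1,1)$ start together for all $x>0$. Then $1\in S$. Call $e$ and $e'$ *linked* if both residuals of the pair $(1,e),(1,e')$ are positive at target $1$. This relation is symmetric. By equal treatment and continuity, each equity is linked to all nearby equities. It suffices to show that if $e\in S$ is linked to $e'$, then $e'\in S$. For then $S$ and its complement are both open, so $S=\mathbb R_{>0}$.

Let $p$ be the path of $(1,e),(1,e')$. Both coordinates of $p(1)$ lie in $(0,1)$, so Lemma 3.2 shows that both coordinates of $p(1+u)-p(1)$ are positive for all $u\in(0,1]$. By Lemma 3.1(a), these two positions, with equities $e$ and $e'$, start together. As $u$ varies, the second position takes every value in $(0,\eta]$, where $\eta=1-p_2(1)$. Since $e\in S$, transitivity gives
$$(x,e)\text{ and }(y,e')\text{ start together for all }x>0\text{ and }0<y\le\eta. \tag{1}$$

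Now suppose that $(1,e)$ and some positive type $(y,e')$ do not start together. Let $s>0$ be the last target on their path at which one residual is zero, and take $\varepsilon>0$ small. The account with that residual gains nothing on $[s-\varepsilon,s]$ and a positive amount on $[s,s+\varepsilon]$. The other gains $\varepsilon$ on $[s-\varepsilon,s]$. By Lemma 3.1(a), the arc over $[s-\varepsilon,s+\varepsilon]$ yields two positive types that do not start together, with equities $e,e'$ and positions at most $2\varepsilon$. This contradicts (1). Hence $e'\in S$. ∎

## 4 Endpoint slopes

By Lemma 3.3 and duality, it is enough to treat the case in which **all positive types start together**. We assume this throughout the section.

At small clearing levels, a finite rule gives account $i$ approximately $\lambda\varphi_{b(e_i)}(q_i)$, and $\mathrm{CEA}_w$ gives it $\lambda w(e_i)$. We therefore look for $\varphi_{b(e)}$ and $w$ in the initial direction of the path.

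**Lemma 4.1 (Initial slopes).** *There is a function $f>0$ on positive types such that the path of any two positive types satisfies*
$$\lim_{E\downarrow0}\frac{p_1(E)}{p_2(E)}=\frac{f(z_1)}{f(z_2)} \tag{2}$$
*and*
$$\frac{f(p_1(E),e_1)}{f(q_1,e_1)}=\frac{f(p_2(E),e_2)}{f(q_2,e_2)}\qquad(0<E\le Q). \tag{3}$$
*For each $e$, the function $\log f(\cdot,e)$ is nondecreasing and concave.*

*Proof.* Take $a$ from Lemma 3.1(b), and let $\tilde p$ be the path of $q+a$. By Lemma 3.1(a), $p(u)=\tilde p(1+u)-\tilde p(1)$. Since all positive types start together, $0<\tilde p_i(1)=a_i<q_i+a_i$. By Lemma 3.2, both coordinates of $p$ have finite, positive right derivatives at $0$. Thus $p_1(E)/p_2(E)$ has a limit $\sigma(z_1,z_2)\in(0,\infty)$ as $E\downarrow0$.

Add a third account of type $z_0=(1,1)$ and let the target tend to zero. By consistency, the ratio of the residuals of any two accounts $i,j$ tends to $\sigma(z_i,z_j)$. Hence $\sigma(z_1,z_2)=\sigma(z_1,z_0)/\sigma(z_2,z_0)$, which is (2) with $f(z)=\sigma(z,z_0)$.

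The path of the positions $p(E)$ is an initial part of $p$, so it has the same limit in (2). This is (3).

Fix $e$ and write $U=\log f(\cdot,e)$. By (2) and Lemma 3.1(c), $U$ is nondecreasing. For $0<\delta<x$, take the point with $p_1=x-\delta$ on the path of $(x,e),(x+\delta,e)$. Lemma 3.1(c), applied to the reductions, gives $p_2\le x$. By (3),
$$U(x+\delta)-U(x)=U(p_2)-U(x-\delta)\le U(x)-U(x-\delta).$$
So $U$ is monotone and midpoint concave, and hence concave. ∎

By monotonicity, the limit $f(0+,e)\ge0$ exists for every $e$. It separates the boundary rules from the finite ones.

### 4.1 Boundary rules

**Lemma 4.2 (Weighted CEA).** *If $f(0+,e_0)>0$ for some $e_0$, then there is $w:\mathbb R_{>0}\to\mathbb R_{>0}$ such that $r$ agrees with $\mathrm{CEA}_w$ on all pairs of positive types.*

*Proof.* Put $e_1=e_2=e_0$ in (3) and let $E\downarrow0$. This gives $f(q_1,e_0)=f(q_2,e_0)$, so $f(\cdot,e_0)$ is constant. Next, keep $e_2=e_0$ and let $z_1$ be arbitrary. The right side of (3) is $1$, so $f(\cdot,e_1)$ is constant on $(0,q_1]$. Thus $f(x,e)=w(e)$ for a positive function $w$.

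Consider the path of any two positive types. At a target $s$ where both reductions are positive, apply (2) to the positions $q-p(s)$. By Lemma 3.1(a), the right derivative of $p$ at $s$ is
$$\frac{\bigl(w(e_1),w(e_2)\bigr)}{w(e_1)+w(e_2)}.$$
So $p$ follows the ray in this direction until one account has its whole position. After that, only the other residual can grow. This is the path of $\mathrm{CEA}_w$. ∎

### 4.2 Finite rules

**Lemma 4.3 (Log-exponential form).** *If $f(0+,e)=0$ for every $e$, then there is $b:\mathbb R_{>0}\to\mathbb R$ such that $r$ agrees with the finite rule with profile $b$ on all pairs of positive types.*

*Proof.* We first show that all positive types finish together. If not, then on the path of some pair of positive types, account $1$, say, first reaches $q_1$ at a target $t<Q$. Let $\delta=Q-t$, and for $s<t$ write $(x,y)=p(t)-p(s)$. By Lemma 3.1(a), the path of the positive positions $(x,y+\delta)$ passes through $(x,y)$. Here $y>0$, since all positive types start together. So (3) gives
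$$f(y,e_2)=f(y+\delta,e_2)\ge f(\delta,e_2)>0.$$
As $s\uparrow t$ we have $y\to0$, contradicting $f(0+,e_2)=0$.

Lemma 4.1 therefore applies to $r^*$ as well. Let $g$ be the function it provides. Then $\log g(\cdot,e)$ is concave, and (2) for $r^*$ reads
$$\lim_{E\uparrow Q}\frac{q_1-p_1(E)}{q_2-p_2(E)}=\frac{g(z_1)}{g(z_2)}.$$
Taking logarithms in (3) gives, for $0<E<Q$,
$$\frac{\log f(q_1,e_1)-\log f(p_1,e_1)}{q_1-p_1}\cdot\frac{q_1-p_1}{q_2-p_2}=\frac{\log f(q_2,e_2)-\log f(p_2,e_2)}{q_2-p_2}.$$
Write $D$ for the left derivative in the position, which exists by concavity. Letting $E\uparrow Q$ gives
$$g(z_1)\,D\log f(z_1)=g(z_2)\,D\log f(z_2).$$
The same argument for $r^*$ exchanges $f$ and $g$. Since $z_1$ and $z_2$ are arbitrary, there are constants $c$ and $d$, independent of both position and equity, such that
$$D\log f=\frac cg,\qquad D\log g=\frac df. \tag{4}$$

Fix an equity $e$. By concavity of $\log f$ and $\log g$, the right sides of (4) are continuous in the position. A concave function with a continuous left derivative is differentiable, so $f'=cf/g$ and $g'=dg/f$. It follows that
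$$\Bigl(\frac cg-\frac df\Bigr)'=-\frac{cd}{fg}+\frac{cd}{fg}=0.$$
Let $b(e)$ be the constant value of $c/g-d/f$. Then
$$f'=\frac{cf}{g}=d+b(e)f,\qquad f(0+,e)=0.$$
The solution is $f(x,e)=d\,\varphi_{b(e)}(x)$, and $d>0$ because $f>0$. Now (3) says that $\varphi_{b(e_i)}(p_i)/\varphi_{b(e_i)}(q_i)$ has the same value $\lambda\in[0,1]$ for both accounts. This is the finite rule with profile $b$. ∎

## 5 Conclusion

A rule satisfying the axioms can be read off from the endpoint slopes of its two-account paths. In the finite case, the constants in (4) are shared by all types, and equity enters only through the constant of integration $b(e)$. The proof uses equities only as points of a connected metric space, with $1$ as an arbitrary reference point. Theorem 2.1 therefore remains true when equity is replaced by any account characteristic ranging over such a space.

## References

Chambers, C. P. (2006). Asymmetric rules for claims problems without homogeneity. *Games and Economic Behavior* 54, 241–260.

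Kaminski, M. M. (2006). Parametric rationing methods. *Games and Economic Behavior* 54, 115–133.

Moulin, H. (2000). Priority rules and other asymmetric rationing methods. *Econometrica* 68, 643–684.

Salzmann, H., D. Betten, T. Grundhöfer, H. Hähl, R. Löwen and M. Stroppel (1995). *Compact Projective Planes*. De Gruyter.

Schlegel, C. (2026). Bi-compositional division rules. arXiv:2609.01489.

Schlegel, C. and A. Mamageishvili (2026). Path-independent deleveraging rules. arXiv:2611.26623.

Thomson, W. (2019). *How to Divide When There Isn't Enough*. Cambridge University Press.

Young, H. P. (1987). On dividing an amount according to individual claims or liabilities. *Mathematics of Operations Research* 12, 398–414.

Young, H. P. (1988). Distributive justice in taxation. *Journal of Economic Theory* 44, 321–335.

## A Proof of Theorem 2.1

*Necessity.* Let $r$ satisfy the axioms. Both the axioms and the family are closed under duality, so by Lemma 3.3 we may assume that all positive types start together. Lemmas 4.2 and 4.3 give a rule $\tilde r$, either $\mathrm{CEA}_w$ or finite with profile $b$, that agrees with $r$ on pairs of positive types. The two rules also agree on pairs with a zero position, where only one allocation is feasible. The rule $\tilde r$ is consistent, because a level that clears a problem also clears its reduced problems.

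Suppose that $r$ and $\tilde r$ differ at some problem. Their totals agree, so there are accounts $i,j$ with $r_i>\tilde r_i$ and $r_j<\tilde r_j$. By consistency of both rules, $(r_i,r_j)$ and $(\tilde r_i,\tilde r_j)$ lie on the path of the pair $(z_i,z_j)$. This is impossible, since both coordinates of that path are nondecreasing. Hence $r=\tilde r$.

It remains to show that $w$ or $b$ is continuous. Let $\alpha(e)\in(0,1)$ be the first residual of the pair $(1,e),(1,1)$ at target $1$. It is continuous in $e$. Under $\mathrm{CEA}_w$ neither cap binds in this problem, so
$$w(e)=w(1)\,\frac{\alpha(e)}{1-\alpha(e)}$$
is continuous. In the finite case, put $R(\beta,x)=\varphi_\beta(x)/\varphi_\beta(1)$ for $0<x<1$. The common clearing level gives
$$R\bigl(b(e),\alpha(e)\bigr)=R\bigl(b(1),1-\alpha(e)\bigr).$$
The function $R$ is strictly decreasing in $\beta$, because $1/R(\beta,x)=1+\varphi_\beta(1-x)/\varphi_{-\beta}(x)$ and $\varphi_\beta(y)$ is strictly increasing in $\beta$ for $y>0$. So for each fixed $\beta$, the difference $b(e)-\beta$ has the same sign as
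$$R\bigl(\beta,\alpha(e)\bigr)-R\bigl(b(1),1-\alpha(e)\bigr),$$
which is continuous in $e$. The sets $\{b>\beta\}$ and $\{b<\beta\}$ are therefore open, and $b$ is continuous.

*Sufficiency.* Take a member of the family. Equal types have equal schedules, which gives equal treatment. Consistency holds as for $\tilde r$ above.

The schedule $F_\lambda(x,e)$ is jointly continuous in $(\lambda,x,e)$. Along a convergent sequence of problems, the clearing levels can be chosen bounded: at most $1$ for a finite rule, and at most $\max_iq_i/w(e_i)$ for the other rules. Every limit point of these levels clears the limit problem, whose allocation is unique. This proves continuity.

Finally, $F_\mu(F_\lambda(x,e),e)=F_\nu(x,e)$ for all types, where $\nu=\lambda\mu$ for a finite rule, $\nu=\min\{\lambda,\mu\}$ for $\mathrm{CEA}_w$, and $\nu=\lambda+\mu$ for $\mathrm{CEL}_w$. Thus $r(r(q,e,E),e,E')$ has the form $(F_\nu(q_i,e_i))_i$ and sums to $E'$, so it equals $r(q,e,E')$. Every member of the family therefore satisfies DPI. Since its dual is also a member, it satisfies UPI as well. ∎
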